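\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\nind}{\mathrel{\not\!\perp\!\!\!\perp}}

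\title[Finite axiomatizability of homogeneous structures]
{Finite axiomatizability of binary and of rosy homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Macpherson conjectured that every infinite, finitely axiomatizable, $\omega$-categorical structure has the strict order property.
We prove this for all binary homogeneous structures and, in every arity, for all rosy homogeneous structures.
Moreover, if such a structure is quasifinitely axiomatizable, then it is stable or has the strict order property.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent
We show that, in a large class of homogeneous structures, finitely many axioms can determine the complete theory
only if an infinite chain is present. We begin with the definitions and the history of the problem.

In this article a structure is \emph{homogeneous} if it is countably infinite, its vocabulary is finite and relational,
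and all isomorphisms between its finite substructures extend to automorphisms.
Such a structure is $\omega$-categorical and eliminates quantifiers.
It is \emph{binary} if no symbol has arity above~2.
A structure has the \emph{strict order property} if, in some model of its theory, a definable preorder on tuples has an infinite strictly increasing chain.
Properties of a complete theory will also be attributed to its models.

The rational order is the basic example of a finitely axiomatizable $\omega$-categorical structure.
The generic partial order is another \cite{AB}.
On the other hand, Cherlin, Harrington and Lachlan \cite{CHL}, extending work of Zilber, proved that no infinite $\omega$-stable
$\omega$-categorical structure is finitely axiomatizable.
In 1991 Macpherson \cite{Mac91a} conjectured that \emph{every infinite, finitely axiomatizable, $\omega$-categorical structure has the strict order property};
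see also his survey \cite{Mac11}.
He proved it for structures in which every set is algebraically closed. Under this assumption he also treated
\emph{quasifinite} axiomatizations, where axioms of infinity may be added to the finitely many sentences (Definition~\ref{qfa}).
Ivanov \cite{Iva} extended the method to structures whose algebraically closed sets form a distributive lattice.
Lippel \cite{Lip} proved nonsimplicity, and in one case the strict order property, in the presence of a definable set that satisfies
the Mazoyer hypothesis, which restricts the ways in which its elements can be algebraic.

All three of these results assume something about algebraic closure.
We make no such assumption. Our setting is that of \emph{rosy} theories, those in which thorn-independence is well behaved \cite{Adl, Ons}.
Every simple theory is rosy, and by a result of Simon \cite[Section~7]{Sim}, so is every binary homogeneous structure.

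\medskip

\noindent
{\bf Main results} (Theorems~\ref{triviality} and~\ref{main theorem}, Corollary~\ref{conjecture}).
{\em
Let $\mcM$ be a homogeneous structure which is binary or, more generally, rosy.
\begin{itemize}
\item[(a)] {\rm Macpherson's conjecture:}
If $\mcM$ is finitely axiomatizable, then $\mcM$ has the strict order property.

\item[(b)] {\rm Quasifinite axiomatizability:}
If $\mcM$ is quasifinitely axiomatizable, then $\mcM$ is $\omega$-stable or has the strict order property.

\item[(c)] {\rm Trivial dependence:}
If $a, b, b'$ are imaginaries, $C$ is a finite set, and $a$ is thorn-independent over $C$ from $b$ and from $b'$,
then it is thorn-independent over $C$ from the pair $bb'$.
\end{itemize}
}

\noindent
Stable homogeneous structures are quasifinitely axiomatizable, by work of Hrushovski \cite{Hru}.
So~(b) says that, among the rosy homogeneous structures without the strict order property, the quasifinitely axiomatizable ones are exactly the stable ones.

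Part~(c) takes the place of the earlier assumptions on algebraic closure.
For binary simple structures it is due to Koponen \cite{Kop16}, who used it in \cite{Kop18} to describe these structures by means of coordinates.
Baldwin, Freitag and Mutchnik \cite{BFM} proved finite rank and 1-basedness for simple homogeneous structures of every arity,
and Onshuus and Simon \cite{OS} analyzed the rosy homogeneous structures without the independence property.
Neither case suffices here, since a binary homogeneous structure without the strict order property can be nonsimple and have the independence property.
Our proof of~(c) therefore does without the independence theorem and canonical bases.
It uses the Hales--Jewett theorem to find two tuples which satisfy the same atomic formulas but have different ranks.
The use of Ramsey theory to defeat a bound on the arity goes back to Macpherson's proof that homogeneous structures interpret no infinite groups \cite{Mac91b}.

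To deduce~(b) we attach to each element its coordinates in a suitable set of rank~1, in the manner of \cite{Kop18},
and delete all elements that have a coordinate in a certain definable subset.
That subset is found by a chain argument modelled on \cite{Mac91a}.
What remains satisfies any prescribed quasifinite set of axioms, but not the complete theory.

We do not prove the conjecture for all homogeneous structures.
A homogeneous counterexample would have to be nonrosy, and in particular it would need a relation of arity at least~3.
Section~\ref{limits} shows where our method stops.

The article is organized as follows.
Section~\ref{Preliminaries} collects terminology and known facts.
Section~\ref{Finite rank} shows that ranks are finite.
Section~\ref{technical} contains the combinatorial part of the work and proves~(c).
In Section~\ref{Coordinates} we find the set of coordinates, and in Section~\ref{Axiomatizability} we prove~(a) and~(b).
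Section~\ref{Examples} gives examples.

\section{Preliminaries}\label{Preliminaries}

\subsection{Notation and terminology}

Throughout Sections~\ref{Preliminaries}--\ref{Axiomatizability}, $\mcM$ is a homogeneous structure with universe $M$ and complete theory $T$,
and $k \geq 2$ is an upper bound on the arities of its symbols.
We work in a large saturated model of $T\meq$, where `$\tp$', `$\acl$' and `$\dcl$' are computed.
Elements are imaginary unless they are called \emph{real}, and a finite tuple may be regarded as one imaginary.
We write $AB$ for $A \cup B$, $a \equiv_C b$ for $\tp(a/C) = \tp(b/C)$, and $[n]$ for $\{1, \ldots, n\}$.
Every imaginary $a$ is the class of some real tuple $\hat{a}$, called a \emph{representative} of $a$.
The length of $\hat{a}$ depends only on the sort of $a$.

\begin{defin}\label{qfa}
Let $\psi(\bar{y})$ and $E(\bar{x}, \bar{x}', \bar{y})$ be formulas such that, whenever $\mcM \models \psi(\bar{b})$,
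the formula $E(\bar{x}, \bar{x}', \bar{b})$ defines an equivalence relation on some set of tuples.
The corresponding \emph{scheme of infinity} consists of the sentences
\[
\forall \bar{y} \Big( \psi(\bar{y}) \rightarrow \exists \bar{x}_1, \ldots, \bar{x}_m
\Big( \bigwedge_i E(\bar{x}_i, \bar{x}_i, \bar{y}) \wedge \bigwedge_{i < j} \neg E(\bar{x}_i, \bar{x}_j, \bar{y}) \Big) \Big), \qquad 0 < m < \omega.
\]
We call $T$ \emph{quasifinitely axiomatizable} if it is axiomatized by one sentence together with finitely many schemes of infinity.
\end{defin}

\subsection{Homogeneous structures}

The following consequences of $\omega$-categoricity will be used without comment.
Over a finite set $C$ there are only finitely many complete types in each sort.
Hence every subset of a sort which is invariant over $C$ is $C$-definable, and $\acl(C)$ meets each sort in a finite set.
Moreover, every type over a finite subset of $M\meq$ is realized in $M\meq$.
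Quantifier elimination gives:

\begin{fact}\label{arity}
Let $A$ be a finite set of real elements, and let $(\bar{a}_i : i \in I)$ and $(\bar{b}_i : i \in I)$ be families of real tuples.
If $(\bar{a}_i : i \in K) \equiv_A (\bar{b}_i : i \in K)$ for all $K \subseteq I$ with $|K| \leq k$,
then the two families have the same type over $A$.
\end{fact}

\noindent
We say that a definable set \emph{has Morley rank} if its Morley rank is an ordinal.
Equivalently, it contains only countably many complete types over every countable set.
It follows that the domain of a definable function has Morley rank if the image and all fibres do.

\subsection{Rosy structures}

We write $a \ind_C B$ if $a$ is thorn-independent from $B$ over $C$, and $\rk$ for the associated foundation rank (the thorn U-rank).
So $\rk(a/C) \geq \alpha + 1$ if and only if $a \nind_C B$ and $\rk(a/BC) \geq \alpha$ for some $B$.
The next fact is standard; see \cite{Adl, Ons}. Part~(iii) restates Adler's definition of thorn-independence.

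\begin{fact}\label{thorn}
Suppose that $T$ is rosy.
\begin{itemize}
\item[(i)] The relation $\ind$ is invariant and symmetric, satisfies extension, finite character and local character,
and is unchanged when sets are replaced by their algebraic closures.
We have $a \ind_C BD$ if and only if $a \ind_C B$ and $a \ind_{CB} D$. We have $a \ind_C a$ if and only if $a \in \acl(C)$.
Every type over $C$ is realized by a $C$-indiscernible sequence which is independent over~$C$.
\item[(ii)] If $\tp(a/BC)$ is finitely satisfiable in $C$, then $a \ind_C B$.
\item[(iii)] If $a \nind_C B$, then there is $B' \supseteq BC$ such that for every $a' \equiv_{BC} a$ there is $D$ with
$C \subseteq D \subseteq \acl(B')$ and $\acl(a'D) \cap \acl(B') \neq \acl(D)$.
\item[(iv)] If $a \ind_C B$, then $\rk(a/BC) = \rk(a/C)$, and the converse holds if $\rk(a/C) < \infty$.
A type of rank $\alpha < \infty$ has extensions of all smaller ranks.
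A type of rank $\infty$ has a thorn-forking extension of rank $\infty$.
\item[(v)] If the ranks involved are finite, then $\rk(ab/C) = \rk(a/bC) + \rk(b/C)$.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Section~7]{Sim}}]\label{binary is rosy}
Every binary homogeneous structure is rosy (and has finite rank).
\end{fact}

\noindent
{\bf \em In Sections~\ref{Finite rank}--\ref{Axiomatizability} we assume that $\mcM$ is rosy.}

\section{Finite rank}\label{Finite rank}

\noindent
We first check that all ranks are finite. As in the simple case \cite{BFM}, the reason is that there are few indiscernible sequences.

\begin{lem}\label{witness}
If $a \nind_C B$, then there are $D \supseteq C$ and $e \in \acl(aD) \setminus \acl(D)$ such that $\rk(a/De) \geq \rk(a/BC)$.
\end{lem}

\begin{proof}
Take $B'$ as in Fact~\ref{thorn}~(iii). After moving $B'$ over $BC$ we may assume that $a \ind_{BC} B'$.
Take $D$ as in that fact, for $a' = a$, and let $e \in \acl(aD) \cap \acl(B')$ lie outside $\acl(D)$.
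Since $De \subseteq \acl(B')$, we get $\rk(a/De) \geq \rk(a/B') = \rk(a/BC)$.
\end{proof}

\begin{prop}\label{finite rank}
For every imaginary $a$ and every set $C$, $\rk(a/C)$ is finite.
\end{prop}

\begin{proof}
Fix a sort. By Ramsey's theorem and compactness, an indiscernible sequence $(a_i : i \leq \omega)$ in this sort
has the same type as one which has an indiscernible sequence of representatives.
By Fact~\ref{arity}, the type of the latter is determined by the type of its first $k$ terms.
So only finitely many types over $\emptyset$ occur among such sequences. We call them \emph{sequence types}.

Given $a$ and $C$, let $(a_i : i \leq \omega)$ be indiscernible and independent over $C$, with $a_\omega = a$. Put $I = (a_i : i < \omega)$.
Then $a \ind_C I$, and Fact~\ref{thorn}~(ii) gives $a \ind_I C$.
Hence $\rk(a/C) = \rk(a/I)$, which depends only on the sequence type.
Thus $\rk$ takes finitely many values on the sort. By Fact~\ref{thorn}~(iv), each value is finite or~$\infty$.

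Suppose that $\infty$ occurs. For each sequence type $t$ with this value, apply Lemma~\ref{witness} to a realization $(I, a)$ of $t$.
We obtain $D \supseteq I$ and $e \in \acl(aD) \setminus \acl(D)$ with $\rk(a/De) = \infty$.
Fix a finite tuple $d$ from $D$ and a formula $\varphi_t(y, x, z)$ which holds of $(e, a, d)$ and has boundedly many solutions $y$ for all $x, z$.

Now let $\rk(a/C) = \infty$. Choose $I$ as above, let $t$ be the type of $(I, a)$, and take a copy of $D, e$ over $Ia$ with $De \ind_{Ia} C$.
Then $aDe \ind_I C$. Therefore
\[
\models \varphi_t(e, a, d), \qquad e \notin \acl(Cd) \qquad \text{and} \qquad \rk(a/Cde) = \infty.
\]
Repeat this with $Cde$ in place of $C$, and so on, and pass to a subsequence on which $t$ is constant.
We get $d_i, e_i$, for $i < \omega$, such that $\models \varphi_t(e_i, a, d_i)$ and $e_i \notin \acl(d_{\leq i}e_{<i})$.
These conditions are type-definable, so by compactness there is such a configuration of any ordinal length.
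In it, $a \nind_{d_{\leq i}e_{<i}} e_i$ for every $i$. This contradicts local character.
\end{proof}

\begin{lem}\label{rank one}
Let $C$ and $F$ be finite and suppose that $\rk(a/C) > 0$.
Then there are a finite set $B$ with $B \ind_C aF$ and an element $e \in \acl(aBC)$ with $\rk(e/BC) = 1$.
\end{lem}

\begin{proof}
Let $n = \rk(a/C)$, and apply Lemma~\ref{witness} to an extension of rank $n-1$. The resulting $D$ and $e$ satisfy
\[
n \ \geq \ \rk(a/D) \ = \ \rk(a/De) + \rk(e/D) \ \geq \ (n-1) + 1.
\]
So $a \ind_C D$ and $\rk(e/D) = 1$. Choose a finite $B \subseteq D$ with $e \in \acl(aBC)$ and $\rk(e/BC) = 1$.
Finally, move $Be$ over $aC$ so that $B \ind_{aC} F$.
\end{proof}

\section{The main technical lemmas}\label{technical}

\noindent
This section is devoted to the following result.

\begin{theor}\label{triviality}
Let $C$ be finite. If $a \ind_C b$ and $a \ind_C b'$, then $a \ind_C bb'$.
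\end{theor}

\begin{rem}[The idea of the proof]
A typical failure of the conclusion is $a = b + b'$ in a vector space.
Take independent vectors $a_l(i)$ and consider the sums $z(w) = a_1(w_1) + \ldots + a_n(w_n)$.
We can find $R$ such sums, any $k$ of which are independent, in a subspace of dimension about $\log R$.
If we give each sum a summand of its own, then all $R$ become independent, and atomic formulas of arity $k$ should not notice the change.
In general we have no addition, and the rank of the first family could a priori grow with $n$.
Lemmas~\ref{plane lemma} and~\ref{box lemma} give a bound which does not depend on~$n$.
This leaves us free to take $n$ as large as the Hales--Jewett theorem requires.
\end{rem}

\noindent
{\bf \em For the rest of this section we suppose that Theorem~\ref{triviality} fails.}
A \emph{circuit over $C$} is a finite tuple of elements of rank~1 over $C$ which is dependent over $C$, while all its proper subtuples are independent over~$C$.
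Each member of a circuit is then algebraic over $C$ and the other members.
Our first step follows Goode's reduction to rank~1 in stable theories \cite{Goode}.

\begin{lem}\label{triangle}
There is a circuit of length 3 over some finite set.
\end{lem}

\begin{proof}
Choose a counterexample $a, b, b', C$ for which $\rk(a/C) + \rk(b/C) + \rk(b'/C)$ is minimal. All three ranks are positive.
Adding to $C$ a finite set which is independent from $abb'$ over $C$ preserves the counterexample and the ranks.
So by Lemma~\ref{rank one} we may assume that each of $\acl(aC)$, $\acl(bC)$ and $\acl(b'C)$ contains an element of rank~1 over $C$.

Let $e \in \acl(aC)$ have rank~1. If $e \ind_C bb'$, then $a, b, b'$ is a counterexample over $Ce$ with a smaller sum of ranks.
Hence $e, b, b'$ is a counterexample over $C$, and minimality gives $\rk(a/C) = 1$.
Thus $a$ belongs to $\acl(bb'C)$, but neither to $\acl(bC)$ nor to $\acl(b'C)$.

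Next let $e \in \acl(bC)$ have rank~1. If $a \notin \acl(eb'C)$, then once more $a, b, b'$ is a smaller counterexample over $Ce$.
Hence $a, e, b'$ is a counterexample over $C$, and $\rk(b/C) = 1$. By symmetry, $\rk(b'/C) = 1$.
Finally $b \ind_C b'$, because otherwise $\acl(bb'C) = \acl(bC)$. So $(a, b, b')$ is a circuit.
\end{proof}

\noindent
We fix such a circuit $(a, b, b')$ over a finite set $C$. We also fix a finite real set $\hat{C}$ with $C \subseteq \dcl(\hat{C})$.
Two families $(w^r : r \in K)$ and $(v^r : r \in K)$ of points of $\mbbQ^n$ are \emph{similar} if
\[
w^r_l < w^s_l \ \Longleftrightarrow \ v^r_l < v^s_l \qquad \text{for all } r, s \in K \text{ and } l \in [n].
\]

\begin{lem}\label{array}
For every $n \geq 2$ there are elements $a_l(i)$, for $l \in [n]$ and $i \in \mbbQ$, and elements $z(w) \equiv_C a$ with representatives $\hat{z}(w)$,
for $w \in \mbbQ^n$, such that:
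\begin{itemize}
\item[(i)] The $a_l(i)$ have rank 1 and form an independent family over $C$.
\item[(ii)] For every $w$, $\big(z(w), a_1(w_1), \ldots, a_n(w_n)\big)$ is a circuit over $C$.
\item[(iii)] If $(w^r : r \in K)$ and $(v^r : r \in K)$ are similar, then
$(\hat{z}(w^r) : r \in K) \equiv_{\hat{C}} (\hat{z}(v^r) : r \in K)$.
\end{itemize}
\end{lem}

\begin{proof}
We first construct a circuit $(a, a_1, \ldots, a_n)$ whose members are conjugate over $C$ to members of $(a, b, b')$.
For $n = 2$ we have one. Given one for $n$, extend $a_n$ to a conjugate of the triple $a, b, b'$ whose two other members $u, v$
are independent from the given circuit over $Ca_n$.
Then $a_1, \ldots, a_{n-1}, u, v$ has rank $n+1$ over $C$, and $a_n \in \acl(Cuv)$.
Moreover, each member of $(a, a_1, \ldots, a_{n-1}, u, v)$ is algebraic over $C$ and the others. So this tuple is a circuit.

Now, for $l = 1, \ldots, n$ in turn, replace $a_l$ by an independent family $(a_l(i) : i \in \mbbQ)$ of realizations of its type over the set which consists of $C$,
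the families already chosen, and $a_{l+1}, \ldots, a_n$.
Transitivity gives~(i), and every tuple $(a_1(w_1), \ldots, a_n(w_n))$ is conjugate to $(a_1, \ldots, a_n)$ over $C$.
So we can choose $z(w)$ as in~(ii), and representatives $\hat{z}(w)$.
On finite subfamilies, conditions~(i) and~(ii) are $C$-definable. They are also inherited by subgrids.
Hence the product Ramsey theorem \cite{GRS} and compactness allow us to obtain~(iii) as well.
\end{proof}

\noindent
Fix such an array for each $n$. A \emph{plane} in $\mbbQ^n$ is a family $(w^{i,j} : i, j \in \mbbZ)$ for which there are disjoint nonempty $S, S' \subseteq [n]$ such that
$w^{i,j}_l$ is a strictly increasing function of $i$ alone if $l \in S$, a strictly increasing function of $j$ alone if $l \in S'$, and constant otherwise.

\begin{lem}\label{plane lemma}
There is $c \geq 1$ such that, for every $n$ and every plane in $\mbbQ^n$,
\[
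z(w^{0,0}) \ \in \ \acl\big( C \cup \{ z(w^{i,j}) : |i|, |j| \leq c, \ (i,j) \neq (0,0) \} \big).
\]
\end{lem}

\begin{proof}
Consider one plane, and let $L > n$. The $L^2$ elements $z(w^{i,j})$ with $i, j \in [L]$ are algebraic over $C$ and at most $nL$ elements of rank~1.
Since $nL < L^2$, one of them is algebraic over $C$ and the others.
Translating the indices produces a similar family. So by Lemma~\ref{array}~(iii), $c = L$ works for this plane.

The least $c$ that works depends only on the type of $(\hat{z}(w^{i,j}) : i, j \in \mbbZ)$ over $\hat{C}$.
Any $k$ points of the plane form a family which is similar to one with indices in $[k]^2$.
By Fact~\ref{arity}, the type in question is therefore determined by the type of $(\hat{z}(w^{i,j}) : i, j \in [k])$ over $\hat{C}$.
The length of this tuple does not depend on $n$, so there are only finitely many possibilities.
Take the largest of the corresponding values of~$c$.
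\end{proof}

\noindent
A \emph{$d$-box} in $\mbbQ^n$ is given by pairwise disjoint, possibly empty, sets $S_1, \ldots, S_d \subseteq [n]$ and a prescribed value for each remaining coordinate.
It consists of all $w$ which take the prescribed values and which, on each $S_t$, are constant with a value in $[k]$.

\begin{lem}\label{box lemma}
If $W$ is a $2^s$-box in $\mbbQ^n$, then $\rk\big( (z(w) : w \in W) / C \big) \leq k(8c^2)^s$.
\end{lem}

\begin{proof}
We use induction on $s$. A 1-box has at most $k$ points.
Suppose that the bound $\rho = k(8c^2)^s$ holds for $2^s$-boxes, and let $W$ be a $2^{s+1}$-box.
Let $S$ be the union of the first $2^s$ sets that define $W$, and $S'$ the union of the others.
If $S$ or $S'$ is empty, then $W$ is a $2^s$-box and we are done.

Otherwise put $\eta(i) = i$ for $i < 0$ and $\eta(i) = k+i$ for $i > 0$.
For $w \in W$, define $w^{i,j}$ from $w$ by changing all coordinates in $S$ to $\eta(i)$ if $i \neq 0$, and all coordinates in $S'$ to $\eta(j)$ if $j \neq 0$.
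This is a plane with $w^{0,0} = w$, so Lemma~\ref{plane lemma} applies to it.

Now let $w$ range over $W$. For each $i \neq 0$ the points $w^{i,0}$ form a $2^s$-box, and for each $j \neq 0$ so do the points $w^{0,j}$.
If $i$ and $j$ are both nonzero, then $w^{i,j}$ does not depend on $w$.
Thus all $z(w)$, $w \in W$, are algebraic over $C$ and the values of $z$ on $4c$ boxes of the smaller kind and on $4c^2$ further points.
The rank is therefore at most $4c\rho + 4c^2 \leq 8c^2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triviality}]
Choose $s$ so large that $d = 2^s$ and $R = k(8c^2)^s + 1$ satisfy
\[
R^k (1 - k^{-k})^d < 1.
\]
A random function from $[R]$ to $[k]$ is strictly increasing on a given $k$-element set with probability $k^{-k}$.
Hence there are $h_1, \ldots, h_d : [R] \to [k]$ such that
\begin{equation}\label{hash}
\text{on every $k$-element subset of $[R]$, some $h_t$ is strictly increasing.}
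\end{equation}
For a word $u \in [d]^n$ and $r \in [R]$, define $w^{u,r} \in \mbbQ^n$ by $w^{u,r}_l = h_{u_l}(r)$.
For fixed $u$ these points lie in the $d$-box given by $S_t = \{l : u_l = t\}$. So Lemma~\ref{box lemma} gives
\begin{equation}\label{small rank}
\rk\big( (z(w^{u,r}) : r \in [R]) / C \big) < R.
\end{equation}

Colour $u$ by the type of $(\hat{z}(w^{u,r}) : r \in [R])$ over $\hat{C}$.
The number of colours has a finite bound which does not depend on $n$.
So if $n$ is large enough, the Hales--Jewett theorem \cite{HJ} gives a nonempty set $V \subseteq [n]$ and words $u(1), \ldots, u(d)$ of one colour,
which agree outside $V$, such that $u(t)$ has the letter $t$ at all positions in $V$.
For $r \in [R]$ define $v^r \in \mbbQ^n$ by
\[
v^r_l = r \ \text{ if } l \in V, \qquad v^r_l = w^{u(1),r}_l \ \text{ if } l \notin V.
\]
Let $K \subseteq [R]$ have $k$ elements, and use~(\ref{hash}) to choose $t$ such that $h_t$ is strictly increasing on $K$.
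Then $(v^r : r \in K)$ is similar to $(w^{u(t),r} : r \in K)$. By Lemma~\ref{array}~(iii), and since $u(t)$ and $u(1)$ have the same colour,
\[
(\hat{z}(v^r) : r \in K) \ \equiv_{\hat{C}} \ (\hat{z}(w^{u(t),r}) : r \in K) \ \equiv_{\hat{C}} \ (\hat{z}(w^{u(1),r}) : r \in K).
\]
As $K$ was arbitrary, Fact~\ref{arity} and~(\ref{small rank}) show that $(z(v^r) : r \in [R])$ has rank less than $R$ over $C$.

On the other hand, fix $l \in V$ and let $B$ consist of all $a_m(i)$ other than $a_l(1), \ldots, a_l(R)$.
By Lemma~\ref{array}~(ii), $a_l(r) \in \acl(CB\,z(v^r))$ for each $r$.
By Lemma~\ref{array}~(i), $(a_l(1), \ldots, a_l(R))$ has rank $R$ over $CB$.
So $(z(v^r) : r \in [R])$ has rank at least $R$ over $CB$, and hence over $C$. This is a contradiction.
\end{proof}

\section{Coordinates}\label{Coordinates}

\noindent
We now find a set of rank~1 all of whose infinite definable subsets can be split.
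The \emph{rank} of a definable set is the largest rank of one of its elements over a finite set of parameters that defines it.
By extension, this does not depend on the choice of parameters.

\begin{lem}\label{stable}
Suppose that every definable set of rank 1, in any sort, has a strongly minimal definable subset. Then $T$ is $\omega$-stable.
\end{lem}

\begin{proof}
We show by induction on $n$ that definable sets of rank $n$ have Morley rank. Sets of rank~0 are finite.
For $n > 0$ it suffices to consider the set $X$ of realizations of a type $\tp(a/C)$ of rank $n$, with $C$ finite.

We first find a definable subset of $X$ which has rank $n$ and has Morley rank.
By Lemma~\ref{rank one} there are a finite $B \supseteq C$ with $a \ind_C B$ and $e \in \acl(aB)$ with $\rk(e/B) = 1$.
The set of realizations of $\tp(e/B)$ has a strongly minimal subset $Z_0$, defined over some finite $B' \supseteq B$.
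After moving $B'$ over $B$, we may assume that $e \in Z_0 \setminus \acl(B')$ and $B' \ind_{Be} a$. Then $a \ind_C B'$.
The set of realizations of $\tp(ae/B')$ projects into $Z_0$ with fibres of rank $n-1$, so it has Morley rank by the induction hypothesis.
Its other projection is the required subset of $X$.

Among all such subsets choose $Z_b$, defined by a formula with parameters $Cb$, for which the pair (Morley rank, Morley degree) is least.
Choose $a$ anew so that $a \in Z_b$ and $a \ind_C b$. Let $b' \equiv_{Ca} b$ satisfy $b' \ind_{Ca} b$. Then $b \ind_C b'$.
By Theorem~\ref{triviality}, $a \ind_C bb'$, so $Z_b \cap Z_{b'}$ has rank $n$.
By minimality, it has the same Morley rank and degree as $Z_b$ and $Z_{b'}$.
The symmetric difference $Z_b \triangle Z_{b'}$ thus has smaller Morley rank and therefore, by minimality again, rank less than $n$.

Call two conjugates $b_1, b_2$ of $b$ over $C$ equivalent if $Z_{b_1} \triangle Z_{b_2}$ has rank less than $n$.
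This is a $C$-definable equivalence relation. The class of $b$ belongs to $\dcl(Cb) \cap \dcl(Cb')$, and hence to $\acl(C)$.
So there are finitely many classes; let $b_1, \ldots, b_m$ represent them.

Suppose that $a' \in X$ and $a' \ind_C b_1 \ldots b_m$. Choose $b''$ with $a'b'' \equiv_C ab$.
Then $a' \in Z_{b''}$, and Theorem~\ref{triviality} gives $a' \ind_C b''b_1 \ldots b_m$.
It follows that $a' \in Z_{b_i}$, where $b_i$ is equivalent to $b''$.
So $X \setminus (Z_{b_1} \cup \ldots \cup Z_{b_m})$ has rank less than $n$, and has Morley rank by the induction hypothesis. Hence $X$ has Morley rank.
\end{proof}

\begin{lem}\label{coordinate set}
If $T$ is not $\omega$-stable, then there are a finite $C \subseteq M$ and an infinite $C$-definable set $X$, in some sort, such that:
\begin{itemize}
\item[(i)] Every infinite $M$-definable subset of $X$ is the union of two disjoint infinite $M$-definable sets.
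\item[(ii)] With the notation $\crd(A) = \acl(CA) \cap X$, we have $\crd(\emptyset) = \emptyset$, $\crd(e) = \{e\}$ for $e \in X$, and
$\crd(A) = \bigcup_{a \in A} \crd(a)$ for every finite set $A$ of imaginaries.
\item[(iii)] Every element of $X$ has rank 1 over $C$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{stable}, some definable set of rank~1 has no strongly minimal subset. We may assume that it is defined over a finite $C \subseteq M$.
Remove its finitely many elements in $\acl(C)$, and let $X$ be the quotient of the rest by the relation $\acl(Cx) = \acl(Cy)$.
The classes are finite, so~(iii) holds and $X$ has no strongly minimal subset. This gives~(i).
The first two claims in~(ii) hold by construction.
For $e \in X$, the condition $e \notin \crd(A)$ means that $e \ind_C A$. So the third claim follows from Theorem~\ref{triviality}, by induction on $|A|$.
\end{proof}

\noindent
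We call the members of the finite set $\crd(A)$ the \emph{coordinates} of $A$.

\section{Finite and quasifinite axiomatizability}\label{Axiomatizability}

\begin{theor}\label{main theorem}
Let $\mcM$ be homogeneous and rosy. If $\mcM$ is quasifinitely axiomatizable, then $\mcM$ is $\omega$-stable or has the strict order property.
\end{theor}

\begin{cor}\label{conjecture}
Let $\mcM$ be homogeneous and finitely axiomatizable. If $\mcM$ is binary, or more generally rosy, then $\mcM$ has the strict order property.
\end{cor}

\begin{proof}
By \cite[Corollary~7.4]{CHL}, an infinite $\omega$-stable $\omega$-categorical structure is not finitely axiomatizable.
Now apply Theorem~\ref{main theorem}, together with Fact~\ref{binary is rosy} in the binary case.
\end{proof}

\noindent
{\bf \em For the rest of this section we assume that $\mcM$ is not $\omega$-stable and does not have the strict order property.}
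All elements are now taken from $M\meq$. Fix $C$ and $X$ as in Lemma~\ref{coordinate set}, and fix $0 < n < \omega$.

Let $r$ be the largest size of $\crd(\bar{a})$ for $\bar{a} \in M^n$.
Let $\mcF$ be the family of all infinite subsets of $X$ which are definable with parameters from $C$, at most $n$ parameters from $M$, and at most $r$ parameters from $X$.

\begin{lem}\label{the set D}
There are a finite nonempty $A$, with $C \subseteq A \subseteq M$, and an infinite $A$-definable $D \subseteq X$ such that
$D \cap \crd(A) = \emptyset$ and $Z \setminus D$ is infinite for every $Z \in \mcF$.
\end{lem}

\begin{proof}
Write $Z \subseteq^* Y$ if $Z \setminus Y$ is finite.
By $\omega$-categoricity, the members of $\mcF$ are defined by instances of finitely many formulas over $C$,
and for each of these formulas $\subseteq^*$ induces a definable preorder on the parameters.
An infinite strictly descending chain in $(\mcF, \subseteq^*)$ would have an infinite subchain defined by a single formula.
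Passing to representatives of the parameters, we would get the strict order property.
So $\mcF$ has a $\subseteq^*$-minimal member $Y$.

By Lemma~\ref{coordinate set}~(i) there is $D \subseteq Y$, definable over some finite nonempty $A$ with $C \subseteq A \subseteq M$, such that $D$ and $Y \setminus D$ are infinite.
We may remove the finite set $\crd(A)$ from $D$.
If $Z \in \mcF$ and $Z \subseteq^* D$, then $Z \subseteq^* Y$ and $Y \not\subseteq^* Z$. This contradicts the choice of $Y$.
\end{proof}

\noindent
Let $\mcN$ be the substructure of $\mcM$ with universe
\[
N = \{ a \in M : \crd(a) \cap D = \emptyset \}.
\]
Then $A \subseteq N$. By Lemma~\ref{coordinate set}~(ii),
\begin{equation}\label{no coordinates}
\crd(\bar{b}) \cap D = \emptyset \quad \text{for every finite tuple $\bar{b}$ from $N$.}
\end{equation}

\begin{lem}\label{not a model}
$\mcN$ is not a model of $T$.
\end{lem}

\begin{proof}
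Otherwise $\mcN$ is an elementary substructure of $\mcM$, by quantifier elimination.
Since $D$ is nonempty and definable over $A \subseteq N$, some $e \in D$ then has a representative $\hat{e}$ in $N$.
But $e \in \crd(\hat{e})$, contrary to~(\ref{no coordinates}).
\end{proof}

\begin{lem}\label{extension}
Let $\bar{b}$ be a tuple from $N$ and $\bar{a}$ a tuple from $M$, both of length at most $n$, and let $F \subseteq M$ be finite.
Then there is a tuple $\bar{a}'$ from $N$ such that $\bar{a}' \equiv_{C\bar{b}} \bar{a}$ and $\bar{a}' \ind_{C\bar{b}} F$.
\end{lem}

\begin{proof}
List $\crd(\bar{a}) \setminus \crd(\bar{b})$ without repetitions as $e_1, \ldots, e_m$, so $m \leq r$.
By Lemma~\ref{coordinate set}~(ii), $e_j \notin \acl(C\bar{b}e_1 \ldots e_{j-1})$ for each $j$.
We choose $e'_1, \ldots, e'_m \in X \setminus D$ one at a time so that
\[
e'_1 \ldots e'_j \equiv_{C\bar{b}} e_1 \ldots e_j \qquad \text{and} \qquad e'_j \notin \acl(C\bar{b}Fe'_1 \ldots e'_{j-1}).
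\]
At step $j$, the elements which meet the first requirement form an infinite set which is definable over $C\bar{b}e'_1 \ldots e'_{j-1}$, hence a member of $\mcF$.
By Lemma~\ref{the set D}, infinitely many of them lie outside $D$. The second requirement excludes only finitely many. So the choice is possible.

Put $\bar{e} = (e_1, \ldots, e_m)$ and $\bar{e}' = (e'_1, \ldots, e'_m)$. As the $e'_j$ have rank~1 over $C$, we have $\bar{e}' \ind_{C\bar{b}} F$.
Choose $\bar{a}'$ in $M$ with $\bar{a}'\bar{e}' \equiv_{C\bar{b}} \bar{a}\bar{e}$ and $\bar{a}' \ind_{C\bar{b}\bar{e}'} F$.
By transitivity, $\bar{a}' \ind_{C\bar{b}} F$.
Every coordinate of $\bar{a}'$ is a coordinate of $\bar{b}$ or one of the $e'_j$.
By~(\ref{no coordinates}) none of these belongs to $D$, so $\bar{a}'$ is a tuple from $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Consider a sentence $\sigma \in T$ and finitely many schemes of infinity contained in $T$.
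Choose $n$ so that $\sigma$, and each of the formulas $\psi$ and $E$ that define the schemes, contains at most $n$ variables, free or bound.
Construct $\mcN$ for this $n$. By Lemma~\ref{not a model} it is enough to show that $\mcN$ satisfies $\sigma$ and the schemes.

For every formula $\varphi$ with at most $n$ variables and every $\bar{b}$ from $N$,
\begin{equation}\label{absolute}
\mcN \models \varphi(\bar{b}) \ \Longleftrightarrow \ \mcM \models \varphi(\bar{b}).
\end{equation}
This follows by induction on $\varphi$, where Lemma~\ref{extension} provides the witnesses for existential quantifiers. In particular $\mcN \models \sigma$.

Let $\psi$ and $E$ define one of the schemes, and suppose that $\mcN \models \psi(\bar{b})$.
Then $\mcM \models \psi(\bar{b})$, so $E(\bar{x}, \bar{x}', \bar{b})$ has infinitely many classes in $\mcM$.
Choose $\bar{a}$ whose class, regarded as an imaginary, is not in $\acl(C\bar{b})$.
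Repeated use of Lemma~\ref{extension} gives conjugates $\bar{a}_1, \bar{a}_2, \ldots$ of $\bar{a}$ over $C\bar{b}$ which lie in $N$ and are independent over $C\bar{b}$.
If two of them had the same class, then this class would belong to $\acl(C\bar{b})$.
So they represent distinct classes in $\mcM$ and, by~(\ref{absolute}), also in $\mcN$. Thus $\mcN$ satisfies the scheme.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Imaginary coordinates}

Let $\mcH$ be the generic triangle-free graph. Equip $H \times H$ with four binary relations, which express equality and adjacency of first entries and of second entries.
The result is homogeneous, because an isomorphism between finite substructures induces one on each projection.
It is not simple, and it lacks the strict order property since it is interpretable in $\mcH$.

If $a \neq a'$ and $b \neq b'$, then $(a, b')$ is algebraic over $\{(a, b), (a', b')\}$, although all singletons are algebraically closed.
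So the lattice of algebraically closed subsets of $H \times H$ is not distributive, and the last formula of Lemma~\ref{coordinate set}~(ii) fails for $X = H \times H$.
It holds when $X$ is the set of first entries. This is why coordinates are sought in $M\meq$.

\subsection{The two alternatives}

An infinite set without structure is quasifinitely axiomatizable and stable, and the rational order is finitely axiomatizable.
So both alternatives in Theorem~\ref{main theorem} occur among binary structures.
The generic partial order is finitely axiomatizable \cite{AB} and has the independence property.
Hence one cannot add to Corollary~\ref{conjecture} that $\mcM$ lacks the independence property.

\subsection{Limits of the method}\label{limits}

An infinite vector space over a finite field is $\omega$-categorical and of rank~1, and it violates the conclusion of Theorem~\ref{triviality}.
So that theorem needs the bound on the arity.

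Now consider the generic function $f : P \times Q \to E$ between three disjoint infinite sets.
It is homogeneous once we name the three sets, the graph of $f$, and the relation $f(x, y) = f(x', y')$.
A value $f(b, b')$ is algebraic over $bb'$ but not over $b$ or $b'$, so $E$ cannot serve as a set of coordinates, although $P$ can.
We do not know whether every homogeneous structure without the strict order property has an infinite definable set which satisfies Lemma~\ref{coordinate set}~(ii).

\end{document}
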